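\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title{Spaces of maps into an ANR with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A13, 54B10, 54C35, 57N20, 58D15}
\keywords{Function space, the Whitney (graph) topology, ANR, $l_2$-manifold, LF-space, the box product, the small box product, end-discrete.}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\cbox}{\boxdot}
\newcommand{\tint}{\operatorname{int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
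\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $C(X,Y)$ be the space of maps, with the Whitney topology, from a locally compact Polish space $X$ which is not end-discrete to a Polish ANR $Y$ without isolated points. When $Y$ is a topological group, this space is known to be locally homeomorphic to the box power $\square^\IN l_2$. We remove the group structure and determine the global type: $C(X,Y)$ is homeomorphic to the product of an $l_2$-manifold and $\square^\IN l_2$, and such spaces are classified by homotopy type. The hypothesis on $X$ cannot be dropped. For every non-compact non-discrete locally compact Polish space $X$, the compactly supported maps form a space homeomorphic to $C_0(X,Y)\times\IR^\infty$, where $C_0(X,Y)$ is the $l_2$-manifold of maps tending to the base point at infinity.
\end{abstract}

\maketitle

\section{Introduction}

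The subject of this paper is the global topological type of function spaces over non-compact domains. The set $C(X,Y)$ of continuous maps from $X$ to $Y$ always carries the {\em Whitney} ({\em graph\/}) {\em topology}. The compact case is well understood. Sakai \cite{Sa} proved that $C(X,Y)$ is an $l_2$-manifold whenever $X$ is a non-discrete compactum and $Y$ is a Polish ANR with no isolated point, and $l_2$-manifolds are classified by homotopy type.

Now let $X$ be a non-compact locally compact Polish space. For $f\in C(X,Y)$ we denote by $C_f(X,Y)$ the subspace of maps which agree with $f$ outside a compact set. If $Y$ has a base point $*$ (the unit, in the case of a group) and $f\equiv *$, this is the space $C_c(X,Y)$ of compactly supported maps. We write $C_0(X,Y)$ for the space of maps tending to $*$ at infinity, with the topology of {\em uniform} convergence. The space $X$ is {\em end-discrete} if its non-isolated points form a compact set.

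Banakh, Mine, Sakai and Yagasaki \cite{BMSY} proved that for a non-discrete Polish ANR group $G$ the pair $(C(X,G),C_c(X,G))$ is locally homeomorphic ($\approx_\ell$) to one of
$$(\square,\cbox)^\IN l_2,\qquad l_2\times(\square,\cbox)^\IN\IR,\qquad(\square,\cbox)^\IN\IR,$$
and is homeomorphic ($\approx$) to it when $G$ is an AR. Here $(\square,\cbox)^\IN E$ is the pair formed by the box power and the small box power of $E$ (see Section 2). The first model occurs if $X$ is not end-discrete or $G$ is not locally compact. Their charts are built from the multiplication of $G$.

Further global results are available for spaces modeled on the LF-space $\cbox^\IN l_2\approx l_2\times\IR^\infty$. Its open subsets were classified by Mine and Sakai \cite{MS}. Criteria for recognizing them were found by Banakh and Repov\v s \cite{BR}, adapted to topological groups in \cite{BMRSY}, and applied to diffeomorphism groups by Banakh and Yagasaki \cite{BY}. These criteria concern increasing unions of metrizable spaces, such as $C_c(X,G)$, and do not apply to the whole space $C(X,G)$.

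Our first theorem needs no group structure and describes the whole space.

\begin{theorem}\label{t_main}
Let $X$ be a non-compact locally compact Polish space and $Y$ a non-empty Polish ANR without isolated points. Suppose that $X$ is not end-discrete or that $Y$ is an $l_2$-manifold.
\begin{enumerate}
\item There are a family $\M$ of separable $l_2$-manifolds, no two of which are homotopy equivalent, and a homeomorphism
$$C(X,Y)\approx\bigoplus_{M\in\M}M\times\square^\IN l_2$$
under which the sets $C_f(X,Y)$ correspond exactly to the sets $M\times(z+\cbox^\IN l_2)$, where $M\in\M$ and $z\in\square^\IN l_2$. Thus $\M$ lists the homotopy types of the spaces $C_f(X,Y)$.
\item The space $C(X,Y)$ is homeomorphic to an open subset of $\square^\IN l_2$, and $(C(X,Y),C_f(X,Y))\approx_\ell(\square,\cbox)^\IN l_2$ for every $f$.
\item If $Y$ is an AR, then $(C(X,Y),C_f(X,Y))\approx(\square,\cbox)^\IN l_2$ for every $f$.
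\end{enumerate}
\end{theorem}

\begin{corollary}\label{c_class}
Let $X,Y$ and $X',Y'$ satisfy the hypotheses of Theorem~\ref{t_main}.
\begin{enumerate}
\item $C(X,Y)\approx C(X',Y')$ if and only if the same homotopy types occur among their path components. In particular, these spaces are homeomorphic if they are homotopy equivalent.
\item $(C(X,Y),C_f(X,Y))\approx(C(X',Y'),C_{f'}(X',Y'))$ if and only if, in addition, $C_f(X,Y)$ and $C_{f'}(X',Y')$ are homotopy equivalent.
\end{enumerate}
\end{corollary}

For groups there is a single, explicit summand. The next theorem is the global form of \cite[Theorem 1.1]{BMSY}. In the one case which it omits, $X$ is discrete and the pair is $(\square,\cbox)^\IN G$ by definition.

\begin{theorem}\label{t_group}
Suppose that $G$ is a non-discrete Polish ANR group and that $X$ is non-compact, locally compact and Polish.
\begin{enumerate}
\item Unless $X$ is end-discrete and $G$ is locally compact,
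$$(C(X,G),C_c(X,G))\approx C_0(X,G)\times(\square,\cbox)^\IN l_2.$$
\item For end-discrete, non-discrete $X$ and locally compact $G$,
$$(C(X,G),C_c(X,G))\approx C_0(X,G)\times(\square,\cbox)^\IN\IR.$$
\end{enumerate}
\end{theorem}

For compactly supported maps, end-discreteness makes no difference.

\begin{theorem}\label{t_cc}
Let $X$ be a non-compact non-discrete locally compact Polish space and $Y$ a pointed Polish ANR without isolated points. Then $C_0(X,Y)$ is an $l_2$-manifold and
$$C_c(X,Y)\approx C_0(X,Y)\times\IR^\infty.$$
\end{theorem}

For example, $C(\IR,[0,1])\approx\square^\IN l_2$, and $C_c(\IR^n,S^m)\approx\Omega^nS^m\times\IR^\infty$ for $m,n\ge1$. Our last result shows that the alternative assumed in Theorem~\ref{t_main} cannot be omitted. It also shows that the first two models of \cite{BMSY} are not locally homeomorphic, although their small parts are homeomorphic.

\begin{theorem}\label{t_sharp}
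The space $\square^\IN l_2$ does not embed in $Z\times\square^\IN\IR$ for any separable metrizable space $Z$. Hence, if a locally compact Polish space $X$ is end-discrete and $Y$ is a finite-dimensional Polish space, then no non-empty open subset of $\square^\IN l_2$ embeds in $C(X,Y)$.
\end{theorem}

The conditions on $Y$ are discussed in Remark~\ref{r_nec}. We do not classify the whole space $C(X,Y)$ for end-discrete $X$ and general $Y$.

Theorem~\ref{t_main} rests on two constructions. The first splits off a factor $l_2$ from a space of maps on a compactum without changing boundary values (Proposition~\ref{p_rel}); this replaces the group structure. The second exchanges the Whitney topology and the uniform topology between two factors of a product (Lemma~\ref{l_exch}); this yields the global type.

\section{The box topology and $l_2$-manifolds}

This section fixes notation and lists the results which we quote. The {\em box product} $\square_{i\in\IN}Y_i$ is the set $\prod_iY_i$ with the topology generated by all products of open sets. If all $Y_i=Y$, it is the {\em box power} $\square^\IN Y$. For a pointed space $Y$, the sequences which are eventually equal to $*$ form the {\em small box power} $\cbox^\IN Y\subset\square^\IN Y$. The space $\cbox^\IN\IR$ is the direct limit $\IR^\infty$ of the spaces $\IR^n$, and each of its compact subsets lies in some $\IR^n$. The space $\cbox^\IN l_2$ is locally convex and homeomorphic to $l_2\times\IR^\infty$ \cite{Man}. For pairs, $(Z,A)\approx_\ell(Z',A')$ means that each point of $A$ lies in an open set $U$ such that $(U,U\cap A)\approx(U',U'\cap A')$ for some open $U'\subset Z'$.

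All $l_2$-manifolds in the next theorem are separable. A general reference is \cite{BP}.

\begin{theorem}\label{t_facts}
\begin{enumerate}
\item {\rm(Kadec, Anderson, Klee)} Every infinite-dimensional separable Fr\'echet space is homeomorphic to $l_2$. So are the closed unit ball and the unit sphere of $l_2$.
\item {\rm\cite{To}} If $Y$ is a Polish ANR, then $Y\times l_2$ is an $l_2$-manifold.
\item {\rm\cite{He,BP}} Every $l_2$-manifold embeds in $l_2$ as an open set. Every homotopy equivalence between $l_2$-manifolds is homotopic to a homeomorphism.
\item {\rm\cite{AS,BP}} For an $l_2$-manifold $M$ and an open cover $\U$ of $M$, the projection $M\times l_2\to M$ is $\U$-close to a homeomorphism.
\item {\rm\cite{AM}} Two homotopic embeddings of a compactum into an $l_2$-manifold differ by a homeomorphism of the manifold.
\item {\rm\cite{Sa}} If $S$ is an infinite compactum and $Y$ is a Polish ANR without isolated points, then $C(S,Y)$ is an $l_2$-manifold.
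\item {\rm\cite{DT}} A Polish ANR group is a Lie group if it is locally compact, and an $l_2$-manifold otherwise.
\end{enumerate}
\end{theorem}

Let $Z_0\subset Z_1\subset\cdots$ be metric spaces, each a metric subspace of the next. Their {\em uniform direct limit} is the union with the finest uniformity for which all inclusions are uniformly continuous. For a pointed space $(N,o)$, we say that $Z_n$ is {\em $N$-complemented} in $Z_{n+1}$ if there is a homeomorphism $\gamma:Z_n\times N\to Z_{n+1}$ such that
\begin{itemize}
\item[(C1)] for each neighborhood $V$ of $o$, the set $\gamma(Z_n\times V)$ contains the $\e$-neighborhood of $Z_n$ for some $\e>0$;
\item[(C2)] for each $\e>0$ there is a neighborhood $V$ of $o$ with $d(\gamma(z,v),z)<\e$ for all $z\in Z_n$ and $v\in V$.
\end{itemize}
The following result is used only in Lemma~\ref{l_arc}.

\begin{theorem}[{\cite[Theorem 1.3, Proposition 2.3]{BR}}]\label{t_BR}
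\begin{enumerate}
\item If each $Z_n$ is $N$-complemented in $Z_{n+1}$, then the uniform direct limit is homeomorphic to $Z_0\times\cbox^\IN N$.
\item For a metric space $M$ and a pointed metric space $Y$, the uniform direct limit of the spaces $M\times Y^n$ with the max-metrics has the topology of $M\times\cbox^\IN Y$.
\end{enumerate}
\end{theorem}

We close the section with a standard substitute for translations in an open subset $O$ of a Banach space $E$. A {\em gauge} of $O$ is a $\frac12$-Lipschitz function $\delta:E\to[0,1]$ with $O=\{z:\delta(z)>0\}$. For $w\in E$ with $\|w\|\le1$ put
$$T_w(z)=z+\delta(z)w.$$

\begin{lemma}\label{l_push}
Each $T_w$ maps $O$ bijectively onto $O$, and both $T_w(z)$ and $T_w^{-1}(z)$ are Lipschitz functions of $(w,z)$. For every open cover $\U$ of $O$ there is a gauge such that all $T_w|_O$ are $\U$-close to the identity.
\end{lemma}

\begin{proof}
The map $u\mapsto z-\delta(u)w$ is a contraction, so $T_w$ is a bijection of $E$. It fixes $E\setminus O$ pointwise, hence $T_w(O)=O$. Clearly $T_w(z)$ is Lipschitz. If $z=T_w(u)$ and $z'=T_{w'}(u')$, then
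$$\|u-u'\|\le\|z-z'\|+\tfrac12\|u-u'\|+\|w-w'\|,$$
so the inverse is Lipschitz too. For the last assertion take $\delta(z)=\frac12\sup_{U\in\U}\min\{1,\dist(z,E\setminus U)\}$.
\end{proof}

\section{The space $C(X,Y)$}

\subsection{The graph topology}

Let $X$ be a locally compact Polish space and $(Y,d)$ a metric space. We use the following elementary properties of $C(X,Y)$.
\begin{itemize}
\item[(W1)] The sets $\{g:d(g(x),f(x))<\e(x)\text{ for all }x\}$, where $\e:X\to(0,\infty)$ is continuous, form a neighborhood base at $f$. Thus the topology is finer than the uniform one, and the two agree on the maps supported in a fixed compact set.
\item[(W2)] For a locally finite cover $(L_i)_{i\in\IN}$ of $X$ by compact sets, the restrictions define an embedding $C(X,Y)\to\square_{i\in\IN}C(L_i,Y)$.
\item[(W3)] $C(X,Y\times Y')=C(X,Y)\times C(X,Y')$, and $C(X,U)$ is an open subspace of $C(X,Y)$ if $U$ is open in $Y$.
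\end{itemize}
For a Banach space $E$, the space $C(X,E)$ is a topological group, and multiplication by a positive continuous function is an automorphism of it. We write $C_0^w(X,Y)$ for the set $C_0(X,Y)$ with the Whitney topology.

To follow all the sets $C_f(X,Y)$ at once, we equip our spaces with equivalence relations. On $C(X,Y)$ and its subspaces, $f\sim g$ means that $f=g$ outside a compact set. This includes $C_0^w(X,Y)$ and $\square^\IN Y=C(\IN,Y)$. In metrizable factors, such as $l_2$-manifolds, Banach spaces and $C_0(X,Y)$, all points are equivalent. Finite products carry the coordinatewise relation, and points in different summands of a topological sum are inequivalent. We write $Z\cong Z'$ if some homeomorphism $Z\to Z'$ maps classes onto classes. The sum of $\kappa$ copies of $Z$ is denoted by $\kappa\cdot Z$, and $\cc$ is the cardinality of the continuum. Shifting coordinates gives $l_2\times\square^\IN l_2\cong\square^\IN l_2$.

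\begin{lemma}\label{l_lin}
Let $X$ be non-compact and let $E\neq0$ be a separable Banach space.
\begin{enumerate}
\item The classes of $C(X,E)$ are its components and also its path components.
\item $C(X,l_2)\cong\square^\IN l_2$.
\item $\kappa\cdot C_0^w(X,E)\cong C(X,E)\cong\kappa\cdot C(X,E)$ for $1\le\kappa\le\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the usual argument for box products. If $f\sim g$, the segment from $f$ to $g$ is a path by (W1). If $f\not\sim g$, choose points $x_i\to\infty$ with $t_i=\|f(x_i)-g(x_i)\|>0$. The maps $h$ with $\|h(x_i)-f(x_i)\|/t_i\to0$ form a clopen set which contains $f$ but not $g$.

(2) The two spaces are homeomorphic by \cite[Theorem 1.1(1)]{BMSY} with $G=l_2$. By (1), every homeomorphism between them preserves classes.

(3) The set $V=C_0^w(X,E)$ is an open subgroup of $C(X,E)$ and a union of classes. It is a proper linear subspace of a real vector space of cardinality $\cc$, so it has $\cc$ cosets. Hence $C(X,E)\cong\cc\cdot V$. Take a positive continuous function $\phi$ vanishing at infinity. The same reasoning applies to the proper subspace $\phi V$ of $V$ and gives $V\cong\cc\cdot(\phi V)\cong\cc\cdot V$. Since $\kappa\cc=\cc$, the assertion follows.
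\end{proof}

\subsection{Compact case}

In this subsection $(Y,d)$ is a non-empty Polish ANR without isolated points, $K$ is a compact metric space, and $A\subset K$ is a closed set such that $K\setminus A$ contains a non-isolated point of $K$. We put $P=C(K,Y)$ and denote its sup-metric by $d$.

\begin{proposition}\label{p_rel}
There is a homeomorphism $\Phi:P\times l_2\to P$ such that $\Phi(f,c)|_A=f|_A$ for all $(f,c)$.
\end{proposition}

Fiber-preserving stability is known for locally trivial bundles with $l_2$-manifold fibers \cite{Sa2}, but local triviality of the restriction map $P\to C(A,Y)$ is not at our disposal. Instead, we first show that a vector $a$ can be recorded in a map by a small change, provided that an auxiliary vector $c$ is allowed to change as well.

\begin{lemma}\label{l_store}
For each $\e>0$ there are a map $\rho:P\to l_2$ and a homeomorphism $k:P\times l_2\times l_2\to P\times l_2$ such that $k(f,a,c)=(f',c')$ implies
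$$\text{\rm(a) }f'|_A=f|_A,\qquad\text{\rm(b) }d(f,f')\le\e,\qquad\text{\rm(c) }\rho(f')=a.$$
\end{lemma}

\begin{proof}
By Theorem~\ref{t_facts}\,(2),(3) we may regard $N=Y\times l_2$ as an open subset of a separable Hilbert space $E$. Identify $Y$ with $Y\times\{0\}\subset N$ and let $\pi:N\to Y$ be the projection. By Lemma~\ref{l_push}, choose a gauge $\delta$ of $N$ such that $d(\pi T_w(z),\pi(z))<\e$ whenever $z\in N$ and $\|w\|\le1$.

Take an infinite compact set $S\subset K\setminus A$ and put $R=C(S,Y)$. The pairs $(r,r')$ with $\|r'(x)-r(x)\|<\delta(r(x))$ for all $x\in S$ form an open neighborhood of the diagonal in $R\times R$. Hence Theorem~\ref{t_facts}\,(4),(6) gives a homeomorphism $g:R\times l_2\to R$ with
$$\|g(r,a)(x)-r(x)\|<\delta(r(x))\qquad(r\in R,\ a\in l_2,\ x\in S).$$
Fix a linear extension operator $C(A\cup S,E)\to C(K,E)$ of norm one \cite{Du}. Apply it to the map which equals $(g(r,a)-r)/(\delta\circ r)$ on $S$ and $0$ on $A$, and call the result $w(r,a)$. Then $w:R\times l_2\to C(K,E)$ is continuous and $\|w(r,a)\|\le1$.

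Let $\F=\{u\in C(K,N):u(A\cup S)\subset Y\}$. For $(u,a)\in\F\times l_2$ define $u'\in C(K,N)$ by
$$u'(x)=T_{w(u|_S,a)(x)}(u(x)).$$
By construction,
\begin{equation}\label{e_store}
u'|_A=u|_A,\qquad d(\pi u,\pi u')\le\e,\qquad u'|_S=g(u|_S,a).
\end{equation}
In particular $u'\in\F$. Conversely, given any $u'\in\F$, put $(r,a)=g^{-1}(u'|_S)$ and $u(x)=T_{w(r,a)(x)}^{-1}(u'(x))$. Then $u|_S=r$ and $u|_A=u'|_A$, so $u\in\F$, and $(u,a)$ is the unique preimage of $u'$. Both assignments are continuous by Lemma~\ref{l_push}. Thus $(u,a)\mapsto u'$ is a homeomorphism $\F\times l_2\to\F$.

Since $N=Y\times l_2$, we have $\F=P\times H$, where $H$ is the Banach space of maps $K\to l_2$ vanishing on $A\cup S$, and the $P$-coordinate of $u$ is $\pi u$. Multiply the above homeomorphism by the identity of $l_2$ and identify $H\times l_2$ with $l_2$. This gives $k$. By \eqref{e_store}, conditions (a)--(c) hold if $\rho(f)$ is defined as the second coordinate of $g^{-1}(f|_S)$.
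\end{proof}

We dispose of the auxiliary vector by an infinite repetition: its value after each step is recorded at the next step.

\begin{proof}[\bf Proof of Proposition~\ref{p_rel}]
Let $x_0\in K\setminus A$ be non-isolated. Suppose first that $x_0$ is not a limit of other non-isolated points. Then a small closed ball $S\subset K\setminus A$ about $x_0$ is open and infinite. Hence $P=C(S,Y)\times C(K\setminus S,Y)$, and we apply Theorem~\ref{t_facts}\,(4),(6) to the first factor.

Otherwise there are pairwise disjoint closed balls $K_n\subset K\setminus A$ ($n\ge1$) centered at non-isolated points. Let $\rho_n$ and $k_n$ be given by Lemma~\ref{l_store} for the pair $(K_n,\Fr K_n)$ and $\e=1/n$. Let $s$ be the Tychonoff product of copies of $l_2$ indexed by $n\ge0$. Since $s\approx l_2$, it suffices to construct $\Phi$ on $P\times s$.

For $(f,(c_n)_{n\ge0})\in P\times s$ define recursively
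\begin{equation}\label{e_rec}
a_1=c_0,\qquad(f_n',a_{n+1})=k_n(f|_{K_n},a_n,c_n)\quad(n\ge1).
\end{equation}
Let $f'$ be equal to $f_n'$ on $K_n$ for every $n$, and to $f$ elsewhere. If we make this replacement only for $n\le m$, then by (a) we obtain a continuous map $f^{(m)}$, and it depends continuously on $(f,(c_n))$. By (b), $d(f',f^{(m)})\le1/m$. Therefore $f'\in P$, and $\Phi(f,(c_n))=f'$ defines a continuous map with $f'|_A=f|_A$.

To construct the inverse, take any $f'\in P$ and put $a_n=\rho_n(f'|_{K_n})$ and $c_0=a_1$. By (c), the middle coordinate of $k_n^{-1}(f'|_{K_n},a_{n+1})$ is $a_n$. So we can define $f_n$ and $c_n$ by
$$(f_n,a_n,c_n)=k_n^{-1}(f'|_{K_n},a_{n+1})\qquad(n\ge1).$$
Let $f$ be equal to $f_n$ on $K_n$ and to $f'$ elsewhere. The same uniform approximation shows that $f\in P$ and that $\Psi(f')=(f,(c_n))$ is continuous. These data satisfy \eqref{e_rec} with $f_n'=f'|_{K_n}$, so $\Phi\Psi$ is the identity. Conversely, \eqref{e_rec} and (c) give $\rho_n(f_n')=a_n$ for all $n$, so $\Psi\Phi$ is the identity.
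\end{proof}

\section{Topological type of $(C(X,Y),C_f(X,Y))$}

Here we prove Theorem~\ref{t_main}, Corollary~\ref{c_class} and Theorem~\ref{t_group}\,(1). From now on $X$ is a non-compact locally compact Polish space. The first step replaces $Y$ by an $l_2$-manifold.

\begin{lemma}\label{l_stab}
Under the hypotheses of Theorem~\ref{t_main},
$$C(X,Y)\cong C(X,Y\times l_2)\cong C(X,Y\times l_2)\times l_2.$$
\end{lemma}

\begin{proof}
By (W3) and Lemma~\ref{l_lin}\,(2) we have $C(X,Y\times l_2)\cong C(X,Y)\times\square^\IN l_2$. This gives the second equivalence. The first is clear if $Y$ is an $l_2$-manifold, since then $Y\approx Y\times l_2$.

If $X$ is not end-discrete, there is a discrete family $(K_i)_{i\in\IN}$ of compact neighborhoods of non-isolated points. Let $\Phi_i$ be given by Proposition~\ref{p_rel} for $(K_i,\Fr K_i)$. Send $(f,(c_i))\in C(X,Y)\times\square^\IN l_2$ to the map which equals $\Phi_i(f|_{K_i},c_i)$ on $K_i$ and $f$ on $X\setminus\bigcup_i\tint K_i$. This is a bijection onto $C(X,Y)$, whose inverse is built in the same way from the maps $\Phi_i^{-1}$. Complete $(K_i)$ to a locally finite cover by adding compact subsets of $X\setminus\bigcup_i\tint K_i$. By (W2), both directions are continuous. Both preserve $\sim$, because two maps are equivalent exactly when they agree on all but finitely many members of the cover.
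\end{proof}

Let $F=C_0(X,l_2)$, an infinite-dimensional separable Banach space. For a subspace $O\subset F$, we denote by $O^w$ the same set with the topology and the relation inherited from $C(X,l_2)$. By Lemma~\ref{l_lin}, $F^w\cong\square^\IN l_2$.

\begin{lemma}\label{l_exch}
If $O$ is open in $F$, then $O^w\times l_2\cong O\times F^w$.
\end{lemma}

\begin{proof}
Let $\eta$ be a gauge of $O$, with associated maps $T_w$, and let $B$ be the open unit ball of $F$. We compare both spaces with the following neighborhood of the diagonal:
$$\T=\{(y,u)\in O\times F^w:\|u-y\|<\eta(y)\}.$$
For $(y,u)\in\T$ put $w=(u-y)/\eta(y)\in B$, so that $u=T_w(y)\in O$. The map $(y,u)\mapsto(u,w)$ from $\T$ to $O^w\times B$ has the inverse $(u,w)\mapsto(T_w^{-1}(u),u)$. Both are continuous, because the identity $F^w\to F$ is continuous. Hence $\T\cong O^w\times B\cong O^w\times l_2$.

Next, consider the homeomorphism $\theta$ of the open unit ball of $l_2$ onto $l_2$ given by
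$$\theta(z)=\max\Big\{1,\frac1{2-2\|z\|}\Big\}z,\qquad\theta^{-1}(z)=\min\Big\{1,\frac2{1+2\|z\|}\Big\}z.$$
It fixes all $z$ with $\|z\|\le\frac12$. It is Lipschitz on each ball $\|z\|\le t$ with $t<1$, and its inverse is Lipschitz. Thus $w\mapsto\theta\circ w$ is a homeomorphism $B\to F$. Consequently, the formula
$$\Theta(y,u)=(y,u'),\qquad u'=y+\eta(y)\,(\theta\circ w),\qquad w=(u-y)/\eta(y),$$
defines a bijection $\Theta:\T\to O\times F^w$ which is a homeomorphism when all factors are given the norm topology.

Fix a point of $\T$ and choose a compact set $L\subset X$ outside which $\|w(x)\|<\frac14$. On a norm neighborhood of this point we have $\|w(x)\|\le\frac12$ for $x\notin L$, so $u'-u$ is supported in $L$. By (W1), the difference $u'-u$ is therefore continuous from the norm topology to $F^w$, whether it is viewed as a function of $(y,u)$ or of $(y,u')$. Since $F^w$ is a topological group, $\Theta$ and $\Theta^{-1}$ are continuous. As $u'\sim u$, we get $\T\cong O\times F^w$.
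\end{proof}

\begin{proposition}\label{p_sum}
Let $Y$ be a pointed Polish ANR and $N=Y\times l_2$.
\begin{enumerate}
\item $C(X,N)\times l_2\cong\bigoplus_{\alpha}M_\alpha\times\square^\IN l_2$ for a family of at most $\cc$ separable $l_2$-manifolds $M_\alpha$.
\item $C_0(X,Y)\times l_2$ is an $l_2$-manifold, and
$C_c(X,Y)\times\cbox^\IN l_2\approx C_0(X,Y)\times\cbox^\IN l_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard $N$ as an open subset of $l_2$ and take a gauge $\delta$ of $N$. For $f\in C(X,N)$ write $\delta_f=\delta\circ f$ and put
$$\D_f=\{g\in C(X,N):(g-f)/\delta_f\in F\}.$$
If $g\in\D_f$, then $\delta_g/\delta_f$ tends to $1$ at infinity, since $\delta$ is Lipschitz. Hence $\D_g=\D_f$. Thus the sets $\D_f$ form a partition of $C(X,N)$ into at most $\cc$ pieces. Each piece is open by (W1) and is a union of classes.

The map $g\mapsto(g-f)/\delta_f$ gives $\D_f\cong O_f^w$, where
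$$O_f=\{u\in F:(f+\delta_fu)(X)\subset N\}.$$
We claim that $O_f$ is open in $F$. Let $u\in O_f$ and $g=f+\delta_fu$. The function $\delta_g/\delta_f$ is positive and tends to $1$, so its infimum $m$ is positive. If $\|u'-u\|<m$, then $f+\delta_fu'$ is pointwise within $\delta_g$ of $g$, and so takes its values in $N$. This proves the claim. Hence $O_f$ is a separable $l_2$-manifold, and by Lemma~\ref{l_exch},
\begin{equation}\label{e_piece}
\D_f\times l_2\cong O_f\times\square^\IN l_2.
\end{equation}
Summing over the pieces proves (1).

(2) Let $f$ be the constant map at $(*,0)\in N$. Then $\delta_f$ is constant, so
$$O_f\approx C_0(X,N)=C_0(X,Y)\times F\approx C_0(X,Y)\times l_2.$$
One class on the left side of \eqref{e_piece} is $C_c(X,Y)\times C_c(X,l_2)\times l_2$, which is homeomorphic to $C_c(X,Y)\times\cbox^\IN l_2$. Every class on the right side is homeomorphic to $O_f\times\cbox^\IN l_2\approx C_0(X,Y)\times\cbox^\IN l_2$.
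\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_main}]
(1) Lemma~\ref{l_stab} and Proposition~\ref{p_sum}\,(1) give $C(X,Y)\cong\bigoplus_\alpha M_\alpha\times\square^\IN l_2$. By Theorem~\ref{t_facts}\,(3), those $M_\alpha$ which have a given homotopy type are all homeomorphic to one manifold $M$. If there are $\kappa$ of them, the corresponding summands add up to $M\times(\kappa\cdot\square^\IN l_2)\cong M\times\square^\IN l_2$ by Lemma~\ref{l_lin}\,(3). The last assertion of (1) holds because $\cbox^\IN l_2$ is contractible.

(2) Since $Y\times l_2$ embeds in $l_2$ as an open set, $C(X,Y)\cong C(X,Y\times l_2)$ embeds in $C(X,l_2)\cong\square^\IN l_2$ as an open set. By (1) and a translation, the summand containing $f$ forms with $C_f(X,Y)$ a pair homeomorphic to $M\times(\square,\cbox)^\IN l_2$. This pair is locally homeomorphic to $l_2\times(\square,\cbox)^\IN l_2\approx(\square,\cbox)^\IN l_2$.

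(3) Here $Y\times l_2\approx l_2$, so $C(X,Y)\cong C(X,l_2)\cong\square^\IN l_2$. A translation moves any class to $\cbox^\IN l_2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c_class}]
The conditions are clearly necessary. Split each $M\in\M$ into its components and collect homeomorphic summands as above. This writes $C(X,Y)$ as a sum of spaces $M'\times\square^\IN l_2$, with one connected separable $l_2$-manifold $M'$ for each homotopy type of a path component. Hence (1) follows from Theorem~\ref{t_facts}\,(3).

Since $\square^\IN l_2\cong2\cdot\square^\IN l_2$, the pair $(C(X,Y),C_f(X,Y))$ is homeomorphic to the sum of the pairs $M\times(\square,\cbox)^\IN l_2$ and $(C(X,Y),\emptyset)$, where $M$ is homotopy equivalent to $C_f(X,Y)$. This gives (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_group}\,(1)]
By Theorem~\ref{t_facts}\,(7), Theorem~\ref{t_main} applies. Multiplication by $f$ is a homeomorphism of $C_c(X,G)$ onto $C_f(X,G)$, so $\M$ consists of one manifold $M$. By Proposition~\ref{p_sum}\,(2), $M$ is homotopy equivalent, hence homeomorphic, to $C_0(X,G)\times l_2$. The factor $l_2$ is absorbed by $(\square,\cbox)^\IN l_2$.
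\end{proof}

\begin{remark}\label{r_nec}
Suppose that $X$ has an isolated point, that $Y\ne\emptyset$ is separable and metrizable, and that conclusion (1) of Theorem~\ref{t_main} holds. Then $Y$ must be a Polish ANR without isolated points. Indeed, a constant map at an isolated point of $Y$ would be isolated in $C(X,Y)$. Moreover, $Y$ is a factor of $C_c(X,Y)$, hence a retract of some $M\times\IR^\infty$ with $M$ open in $l_2$. So $Y$ is an ANR by \cite{Du}. Since $Y$ is first countable and convergent sequences in $\IR^\infty$ lie in some $\IR^n$, each point of $Y$ has a closed neighborhood contained in some $M\times\IR^n$. Thus $Y$ is locally Polish, and therefore Polish.
\end{remark}

\section{End-discrete case}

If $X$ is end-discrete, then a compact neighborhood $K$ of its set of non-isolated points is open. Hence $X=K\oplus\IN$ and
\begin{equation}\label{e_end}
(C(X,Y),C_c(X,Y))=C(K,Y)\times(\square,\cbox)^\IN Y.
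\end{equation}
The compactum $K$ is infinite unless $X$ is discrete.

\begin{proof}[\bf Proof of Theorem~\ref{t_group}\,(2)]
The group $G$ is a Lie group of dimension $n\ge1$. Identify an open neighborhood of the unit with $\IR^n$, the unit being $0$. On $\IR^n\times\IR^n=\mathbb C^n$ consider the map $z\mapsto e^{i\beta(\|z\|)}z$, where $\beta$ is continuous, equals $\pi/2$ near $0$ and vanishes on $[1,\infty)$. It extends by the identity to a homeomorphism $\chi$ of $G\times\IR^n$, and $\chi(a,b)=(-b,a)$ near the origin.

Applied to each coordinate, $\chi$ defines a homeomorphism of $C_0(\IN,G\times\IR^n)$. Every point has a uniform neighborhood on which all coordinates beyond a fixed index are transformed by $(a_i,b_i)\mapsto(-b_i,a_i)$. Hence the same bijection gives
$$C_0^w(\IN,G)\times C_0(\IN,\IR^n)\cong C_0(\IN,G)\times C_0^w(\IN,\IR^n).$$
The $l_2$-manifold $C(K,G)$ absorbs the factor $C_0(\IN,\IR^n)\approx l_2$. The open subgroup $C_0^w(\IN,G)$ of $\square^\IN G$ is a union of classes and has some index $\kappa\le\cc$. Using Lemma~\ref{l_lin}\,(3), we obtain
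\begin{align*}
C(X,G)&\cong\kappa\cdot\big(C(K,G)\times C_0^w(\IN,G)\times C_0(\IN,\IR^n)\big)\\
&\cong C(K,G)\times C_0(\IN,G)\times\big(\kappa\cdot C_0^w(\IN,\IR^n)\big)
\cong C_0(X,G)\times\square^\IN\IR^n.
\end{align*}
Finally, $\square^\IN\IR^n\cong\square^\IN\IR$, and a translation moves any class to $\cbox^\IN\IR$.
\end{proof}

The criterion for small box products in \cite[Theorem 1.5]{BR} requires factors which are locally compact or whose base points are strong $Z$-points. We avoid this condition by inserting an arc into the tower. The homeomorphism $h$ below is adapted from the lemma on reduced products in \cite[Section 4]{BR}.

\begin{lemma}\label{l_arc}
Let $M$ be a separable $l_2$-manifold and $Y$ a Polish ANR with a non-isolated base point. Then
$M\times\cbox^\IN Y\approx M\times\cbox^\IN Y\times\cbox^\IN l_2$.
\end{lemma}

\begin{proof}
Choose an arc $J\subset Y$ issuing from $*$. Identify $(J,*)$ with $([0,1],0)$, and extend the usual metric of $J$ to a compatible metric of $Y$. Put $Z_n=M\times Y^n\times J$. Since $M\times Y^n\subset Z_n\subset M\times Y^{n+1}$, the uniform direct limit of the spaces $Z_n$ is $M\times\cbox^\IN Y$ by Theorem~\ref{t_BR}\,(2). Let $D$ be the closed unit ball of $l_2$, and let $N=Y\times D$ with base point $o=(*,0)$. We show that $Z_n$ is $N$-complemented in $Z_{n+1}$. Since $(D,0)\approx(l_2,0)$ and $M\times J\approx M$, the lemma then follows from Theorem~\ref{t_BR}\,(1).

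Both $N$ and $J\times N$ are $l_2$-manifolds, so the projection $J\times N\to N$ is homotopic to a homeomorphism $\psi$. The embeddings $t\mapsto\psi(t,o)$ and $t\mapsto(t,0)$ of $J$ into $N$ are homotopic. By Theorem~\ref{t_facts}\,(5) we may assume that $\psi(t,o)=(t,0)$ for all $t\in J$.

Put $B=M\times Y^{n+1}$, so that $Z_{n+1}=B\times J$. The map $(b,v)\mapsto(b,\|v\|)$ from $B\times(D\setminus\{0\})$ onto the $l_2$-manifold $B\times(0,1]$ is a product projection whose fiber is the unit sphere. By Theorem~\ref{t_facts}\,(1),(4) there is a homeomorphism $h$ between these two spaces with
\begin{equation}\label{e_h}
d\big(h(b,v),(b,\|v\|)\big)\le\|v\|/2.
\end{equation}
If $h(b,v)=(b',s)$, this implies $\|v\|\le2s$ and $d(b,b')\le s$. Hence $h(b,0)=(b,0)$ extends $h$ to a homeomorphism $B\times D\to Z_{n+1}$. Define a homeomorphism $\gamma:Z_n\times N\to Z_{n+1}$ by
$$\gamma((a,t),z)=h(a,\psi(t,z))\qquad(a\in M\times Y^n,\ t\in J,\ z\in N).$$

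As $z\to o$, we have $\psi(t,z)\to(t,0)$ uniformly in $t$. Together with \eqref{e_h}, this gives (C2). For (C1), let $V$ be a neighborhood of $o$. Then $\psi(J\times V)$ contains the $2\e$-neighborhood of the compact set $J\times\{0\}$ for some $\e>0$. If $h(a,y,v)=(a',y',s)$ is within $\e$ of $Z_n$, then $s<\e$ and $d(y',J)<\e$. Thus $\|v\|<2\e$ and $d(y,J)<2\e$, so $(y,v)\in\psi(J\times V)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_cc}]
Apply Proposition~\ref{p_rel} to the one-point compactification of $X$ with $A=\{\infty\}$, and restrict $\Phi$ to the maps sending $\infty$ to $*$. This gives $C_0(X,Y)\approx C_0(X,Y)\times l_2$, which is an $l_2$-manifold by Proposition~\ref{p_sum}\,(2).

We also have $C_c(X,Y)\approx C_c(X,Y)\times\cbox^\IN l_2$. This follows from Theorem~\ref{t_main}\,(1) if $X$ is not end-discrete, and from \eqref{e_end} and Lemma~\ref{l_arc} otherwise. By Proposition~\ref{p_sum}\,(2),
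\[
C_c(X,Y)\approx C_0(X,Y)\times l_2\times\IR^\infty\approx C_0(X,Y)\times\IR^\infty.\qedhere
\]
\end{proof}

The last proof combines a Baire category argument with the standard cohomological method for Borsuk--Ulam theorems on products of spheres (cf.\ \cite{FH}).

\begin{proof}[\bf Proof of Theorem~\ref{t_sharp}]
The second assertion follows from the first. Indeed, $Y$ embeds in some $\IR^m$, so by \eqref{e_end} the space $C(X,Y)$ embeds in $C(K,Y)\times\square^\IN\IR$ (take $K=X$ if $X$ is compact). On the other hand, every box of open balls is homeomorphic to $\square^\IN l_2$.

For the first assertion, we show that every continuous map $h=(h_k)_{k\in\IN}:\square^\IN l_2\to\square^\IN\IR$ is constant on some product of two-point sets. This suffices: such a product is an uncountable discrete subspace, whereas each fiber of the second component of an embedding into $Z\times\square^\IN\IR$ embeds in $Z$.

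\smallskip
{\em Step 1.} Put $W_0=\square^\IN l_2$. We choose Hilbert cubes $Q_n\subset l_2$, integers $k_n\ge1$ and non-empty open boxes $W_n\subset\square_{i>n}l_2$ such that $Q_n\times W_n\subset W_{n-1}$ and, for $P_n=Q_1\times\dots\times Q_n$,
\begin{itemize}
\item[(i)] $h_k(\cdot,y)$ is constant on $P_n$ whenever $k>k_n$ and $y\in W_n$;
\item[(ii)] $|h_k(p,y)-h_k(p,y')|\le1/n$ whenever $k\le n$, $p\in P_n$ and $y,y'\in W_n$.
\end{itemize}
Write $W_{n-1}=U\times W$ with $U$ open in $l_2$, and take any Hilbert cube $Q_n\subset U$. For $y\in W$ the set $h(P_n\times\{y\})$ is compact and connected. By Lemma~\ref{l_lin}\,(1) it lies in a translate of $\IR^\infty$, hence in a translate of some $\IR^m$. So $W$ is covered by the relatively closed sets
$$\{y\in W:h_k(\cdot,y)\text{ is constant on $P_n$ for all }k>m\}\qquad(m\in\IN).$$
The usual proof with nested closed balls, applied in each coordinate, shows that $W$ is a Baire space. Thus one of these sets contains a non-empty open box, which gives (i). Since $P_n$ is compact, a smaller box also satisfies (ii).

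The set $\Pi=\prod_iQ_i$ lies in every $P_n\times W_n$. By (i), $h_k|_\Pi$ does not depend on the $i$-th variable when $k>k_i$. By (ii), $h_k|_\Pi$ is a uniform limit of continuous functions of finitely many variables, so it is continuous in the {\em Tychonoff\/} topology.

\smallskip
{\em Step 2.} Embed in $Q_i$ a sphere $S_i$ of dimension $d_i=2^{i-1}k_i$. Give $\Sigma=\prod_iS_i$ the Tychonoff topology, and let $\Gamma=\{\pm1\}^\IN$ act on it by the antipodal maps. Let $\Gamma_n$ be the subgroup acting only on the first $n$ coordinates. The sets
$$\Sigma_n=\{x\in\Sigma:h\text{ is constant on }\Gamma_nx\}$$
are compact and decreasing. We claim that they are non-empty.

Fix $y\in\prod_{i>n}S_i$. For $k\in\IN$ and $\emptyset\ne\alpha\subset\{1,\dots,n\}$ consider the Fourier coefficient
$$h_{k,\alpha}(p)=\sum_{\gamma\in\Gamma_n}\Big(\prod_{i\in\alpha}\gamma_i\Big)h_k(\gamma p,y)\qquad(p\in S_1\times\dots\times S_n).$$
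If all of them vanish at $p$, then $(p,y)\in\Sigma_n$. Put $k(\alpha)=k_{\max\alpha}$. By Step 1, $h_{k,\alpha}$ vanishes identically for $k>k(\alpha)$. Each $h_{k,\alpha}$ is a section of the line bundle $L_\alpha=\bigotimes_{i\in\alpha}L_i$ over $\prod_{i\le n}\IR P^{d_i}$, where $L_i$ is the tautological bundle of the $i$-th factor. So the remaining coefficients form a section of $\bigoplus_\alpha L_\alpha^{\oplus k(\alpha)}$. The top Stiefel--Whitney class of this bundle is
$$\prod_\alpha\Big(\sum_{i\in\alpha}t_i\Big)^{k(\alpha)}\in\mathbb Z_2[t_1,\dots,t_n]/(t_1^{d_1+1},\dots,t_n^{d_n+1}).$$
Exactly $2^{i-1}$ sets $\alpha$ have maximum $i$. Hence, in the lexicographic order with $t_n>\dots>t_1$, the leading monomial of this polynomial is $t_1^{d_1}\cdots t_n^{d_n}$. The class is therefore non-zero and the section has a zero. This proves the claim.

Take $x\in\bigcap_n\Sigma_n$. Since $\bigcup_n\Gamma_n$ is dense in $\Gamma$ and each $h_k$ is continuous on $\Sigma$, the map $h$ is constant on the orbit $\Gamma x$, which is a product of two-point sets.
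\end{proof}

\end{document}
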